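# A short proof of Rajala's theorem on good geodesics in branching CD\*(K,N) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rajala proved that in a possibly branching CD\*(K,N) space, any two probability measures with bounded densities and bounded supports are joined by a Wasserstein geodesic that has uniformly bounded densities and satisfies the curvature-dimension inequality between all intermediate times. We give a short proof of the full theorem, with a smaller density bound. We select the geodesic using the Rényi functional continued by its tangent line above the desired density bound. One first variation gives the bound, and a closed-set argument replaces all dyadic inductions.

## 1. The theorem

Let $(X,d)$ be a complete separable metric space with a locally finite Borel measure $m$. Fix $K\in\mathbb R$ and $N\in(1,\infty)$, and put $p=1-1/N$ and $K^-=\max\{-K,0\}$. We write $|\nu|$ for the mass of a finite measure $\nu$. For $\nu=\rho m+\nu^\perp$ with $\nu^\perp\perp m$, set
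$$S(\nu)=\int\rho^p\,dm .$$
Thus $-S$ is the Rényi entropy $\mathscr E_N$.

Let $\operatorname{Geo}(X)$ be the space of constant-speed minimizing geodesics $\gamma:[0,1]\to X$. Put
$$\ell(\gamma)=d(\gamma_0,\gamma_1),\qquad k(\gamma)=K\ell(\gamma)^2/N .$$
For a finite measure $P$ on curves, $P_t$ is its image under $e_t:\gamma\mapsto\gamma_t$. The set $\operatorname{GeoOpt}(\mu_0,\mu_1)$ of optimal plans consists of the probability measures $P$ on $\operatorname{Geo}(X)$ with $P_0=\mu_0$, $P_1=\mu_1$ and $\int\ell^2\,dP=W_2^2(\mu_0,\mu_1)$.

For $s<t<r$ and $\alpha,\beta>0$, let $J_\kappa^{s,t,r}(\alpha,\beta)$ be the value at $t$ of the solution of
$$z''+\kappa z=0,\qquad z(s)=\alpha,\quad z(r)=\beta,$$
if $\kappa(r-s)^2<\pi^2$, and let it be $+\infty$ otherwise. This is a linear combination of $\alpha$ and $\beta$. Its coefficients are continuous nondecreasing functions of $\kappa$ with values in $(0,\infty]$. They are the usual distortion coefficients:
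$$J^{s,t,r}_{k(\gamma)}(\alpha,\beta)=\sigma_{K,N}^{\left(\frac{r-t}{r-s}\right)}\big(d(\gamma_s,\gamma_r)\big)\,\alpha+\sigma_{K,N}^{\left(\frac{t-s}{r-s}\right)}\big(d(\gamma_s,\gamma_r)\big)\,\beta .$$
When $P_s=\rho_sm$ and $P_r=\rho_rm$, consider the inequality
$$S(P_t)\ \ge\ \int J^{s,t,r}_{k(\gamma)}\big(\rho_s(\gamma_s)^{-1/N},\rho_r(\gamma_r)^{-1/N}\big)\,dP(\gamma).\tag{1}$$

We use the condition CD\*(K,N) of Bacher and Sturm [3] as formulated in [11, Definition 1.1]. It requires that any two absolutely continuous probability measures with bounded supports be joined by an optimal plan satisfying (1) for $s=0$, $r=1$ and all $t\in(0,1)$, and likewise with $N$ replaced by any $N'\ge N$.

**Theorem.** *Let $(X,d,m)$ satisfy CD\*(K,N). Let $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$ be probability measures with bounded densities and $D=\operatorname{diam}(\operatorname{spt}\mu_0\cup\operatorname{spt}\mu_1)<\infty$. Put $\kappa_0=-K^-D^2/N$ and $C_t=y(t)^{-N}$, where $y:[0,1]\to(0,\infty)$ solves*
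$$y''+\kappa_0y=0,\qquad y(0)=\|\rho_0\|_\infty^{-1/N},\quad y(1)=\|\rho_1\|_\infty^{-1/N}.$$
*Then there is $P\in\operatorname{GeoOpt}(\mu_0,\mu_1)$ such that*

1. *$P_t=\rho_tm$ with $\|\rho_t\|_\infty\le C_t$ for every $t\in[0,1]$;*
2. *inequality (1) holds for all $0\le s<t<r\le1$.*

Let $M=\max\{\|\rho_0\|_\infty,\|\rho_1\|_\infty\}$ and $\lambda=D\sqrt{K^-/N}$. Then $y(t)\ge M^{-1/N}\cosh(\lambda(t-\frac12))/\cosh(\lambda/2)$, so
$$C_t\le M\cosh^N(\lambda/2)\le Me^{\sqrt{K^-N}\,D/2}.$$
The Theorem therefore contains Rajala's theorem [11, Theorem 1.2], which is the same statement with $Me^{\sqrt{K^-N}\,D}$ in place of $C_t$.

### Previous work

Rajala builds his geodesic by repeatedly choosing midpoints of minimal entropy, following a scheme that he credits to Sturm in [10]. His proof has three main parts.

* Some midpoint has bounded density. This is shown by minimizing an excess-mass functional and then solving, approximately, a second extremal problem among its minimizers [10, Proposition 3.11].
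* Every entropy-minimizing midpoint has bounded density. This uses the first part and a second-order perturbation estimate on three density layers [11, Proposition 3.5].
* Several dyadic inductions, together with an addition formula for $\sigma_{K,N}$, extend the estimates to all times and all triples of times [11, §3].

This method has been adapted to CD(K,∞) spaces [1, §4], to the measure contraction property [6, §3], and to Lorentzian spaces [5], [4, §5.2]. Local versions of the result appear in [2, §4]. I know of no earlier proof of the theorem that avoids the two-stage density argument.

Braun's Lorentzian theorem [5] has the constant $e^{\sqrt{K^-N}D/2}$. In nonbranching spaces, the bound $C_t$ follows from [3, Proposition 2.8].

### What is new

The contribution is the proof, which makes two simplifications.

* **A single functional replaces the first two parts.** Its integrand has derivative zero at and above the density threshold. Removing mass from the region where the threshold is reached therefore costs nothing to first order. The density bound then follows from one first variation, which also handles the singular part.
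* **A closed-set argument replaces the third part.** The times at which a desired estimate holds form a closed set without gaps. No addition formula, infinite product or completion is needed, and both signs of $K$ are treated together.

I retain three ideas from [10, 11]: rerouting part of a plan to spread its mass, separating geodesics by length, and using the earliest selected time in a given interval. No result of those papers is assumed. Selection by successive maximization is a classical device, as in [9]. The closed-set argument is the one behind the chord criterion for convexity [8, Theorem 88].

## 2. Preliminaries

We use the gluing lemma, cyclical monotonicity of the support of an optimal coupling [12, Theorem 5.10], and the following standard facts.

**(A)** We may assume that $X=\operatorname{spt}m$, that $X$ is proper, and that $k\le\pi^2$ on $\operatorname{Geo}(X)$. These are the qualitative Bishop–Gromov and Bonnet–Myers theorems [3]. The Appendix gives a direct proof.

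**(B)** Let $V:[0,\infty)\to[0,\infty)$ be continuous and concave, with $V(0)=0$ and $V(u)/u\to0$ as $u\to\infty$. Then $\rho m+\nu^\perp\mapsto\int V(\rho)\,dm$ is weakly upper semicontinuous on the finite measures on a compact set [12, Theorem 29.20(i)]. This general fact goes back to [7].

**(C)** If the absolutely continuous part of $\nu$ is concentrated on $A$, then $S(\nu)\le m(A)^{1/N}|\nu|^p$. This is Hölder's inequality.

**(D)** Suppose a closed set $T\subset[a,b]$ contains $a$, $b$, and a point strictly between any two of its points. Then $T=[a,b]$. Otherwise the endpoints of a component of its complement would violate the hypothesis.

Write $\Pi=\operatorname{GeoOpt}(\mu_0,\mu_1)$, which is nonempty by CD\*(K,N). By (A) and Arzelà–Ascoli, the geodesics from $\operatorname{spt}\mu_0$ to $\operatorname{spt}\mu_1$ form a compact set, on which $k\ge\kappa_0$. The conditions defining $\Pi$ are closed and affine, so $\Pi$ is weakly compact and convex. For $P\in\Pi$ and $s<r$, define the convex set
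$$\Pi(P;s,r)=\{P'\in\Pi:\ P'_\tau=P_\tau\text{ for all }\tau\notin(s,r)\}.$$

**Lemma 1 (rerouting).** *Let $P\in\Pi$ and $0\le s<r\le1$. Let $Q\le P$ be a nonzero measure with $Q_s,Q_r\ll m$. Then there is a measure $Q'$ on $\operatorname{Geo}(X)$ such that:*

* *(a) $P':=P-Q+Q'$ belongs to $\Pi(P;s,r)$;*
* *(b) if $r-s<1$, then $\ell_\#Q'=\ell_\#Q$;*
* *(c) if $\kappa<\pi^2$ and $k\ge\kappa$ holds $Q'$-a.e., then*
$$S(Q'_t)\ge J_\kappa^{s,t,r}\big(S(Q_s),S(Q_r)\big)\qquad(s<t<r).$$

*Proof.* Take a plan given by CD\*(K,N) from $Q_s/|Q|$ to $Q_r/|Q|$. Multiply it by $|Q|$, parametrize it on $[s,r]$, and call the result $R$. Glue the part of $Q$ before time $s$, the plan $R$, and the part of $Q$ after time $r$ along their common marginals $Q_s$ and $Q_r$. This gives a measure $Q'$ on broken geodesics, with $Q'_\tau=Q_\tau$ for $\tau\notin(s,r)$.

Let $\mathcal A(\gamma)=\int_0^1|\dot\gamma_\tau|^2\,d\tau$. Since $R$ is optimal, $\int\mathcal A\,dQ'\le\int\mathcal A\,dQ$. Hence
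$$W_2^2(\mu_0,\mu_1)\le\int d(\gamma_0,\gamma_1)^2\,dP'\le\int\mathcal A\,dP'\le\int\mathcal A\,dP=W_2^2(\mu_0,\mu_1).$$
Equality holds throughout. Only constant-speed minimizing geodesics satisfy $\mathcal A(\gamma)=d(\gamma_0,\gamma_1)^2$, so (a) follows.

The length of a geodesic is determined by its restriction to any nondegenerate time interval. If $r-s<1$, one of $[0,s]$ and $[r,1]$ is such an interval, which gives (b).

Both sides of (1) are homogeneous of degree $p$ in the plan. Thus the CD\*(K,N) inequality for $R$ is exactly (1) for $Q'$. Replacing $k$ by $\kappa$ gives (c), because $S(qm)=\int q^{-1/N}\,d(qm)$. ∎

**Lemma 2 (different lengths do not meet).** *Let $P\in\Pi$, let $B\subset\mathbb R$ be an interval, and put $Q=P|_{\{k\in B\}}$. For $0<t<1$ we have $Q_t\perp(P-Q)_t$, and hence*
$$S(P_t)=S(Q_t)+S((P-Q)_t).$$

*Proof.* Suppose that $\gamma,\eta\in\operatorname{spt}P$ have lengths $u,v$ and that $\gamma_t=\eta_t$. Cyclical monotonicity and the triangle inequality give
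$$\begin{aligned}u^2+v^2&\le d(\gamma_0,\eta_1)^2+d(\eta_0,\gamma_1)^2\\&\le(tu+(1-t)v)^2+(tv+(1-t)u)^2=u^2+v^2-2t(1-t)(u-v)^2.\end{aligned}$$
So $u=v$. The σ-compact sets $e_t(\operatorname{spt}P\cap\{k\in B\})$ and $e_t(\operatorname{spt}P\cap\{k\notin B\})$ are therefore disjoint, and they carry the two measures. ∎

## 3. Proof of the Theorem

### Step 1. Choice of the plan

For $t\in(0,1)$ define
$$V_t(u)=p\int_0^u\big(v^{-1/N}-y(t)\big)^+\,dv,\qquad \Phi_t(\rho m+\nu^\perp)=\int V_t(\rho)\,dm .$$
The function $V_t$ is concave, strictly increasing on $[0,C_t]$ and constant on $[C_t,\infty)$, and $V_t'(C_t)=0$. Also $V_t(u)\ge u^p-p\,y(t)u$, with equality for $u\le C_t$. So for probability measures $\nu$,
$$S(\nu)\le\Phi_t(\nu)+p\,y(t),\qquad\text{with equality if }\nu\le C_tm.\tag{2}$$

Enumerate the rationals in $(0,1)$ as $t_1,t_2,\dots$. Put $\Pi_0=\Pi$, and let $\Pi_n$ be the set of maximizers of $P\mapsto\Phi_{t_n}(P_{t_n})$ on $\Pi_{n-1}$. By (B), these are nested nonempty compact sets. **Fix any $P\in\bigcap_n\Pi_n$.**

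For $s<r$, let $t(s,r)$ be the first term $t_n$ of the enumeration that lies in $(s,r)$. Every $P'\in\Pi(P;s,r)$ has the same marginals as $P$ at $t_1,\dots,t_{n-1}$, so it belongs to $\Pi_{n-1}$. Therefore
$$\Phi_t(P'_t)\le\Phi_t(P_t)\qquad\text{for }t=t(s,r)\text{ and all }P'\in\Pi(P;s,r).\tag{3}$$

### Step 2. The density bound

The set $T=\{\tau\in[0,1]:P_\tau\le C_\tau m\}$ contains $0$ and $1$. It is closed, since $P_\tau$ is weakly continuous and $C_\tau$ is continuous in $\tau$. Let $s<r$ lie in $T$. By (D), it suffices to show that $t=t(s,r)$ lies in $T$.

Write $V=V_t$, $C=C_t$ and $P_t=\rho m+\nu^\perp$. Let $A$ be the union of $\{\rho\ge C\}$ and an $m$-null Borel set carrying $\nu^\perp$. Then $m(A)\le1/C$ and
$$P_t(A)-C\,m(A)=\int(\rho-C)^+\,dm+|\nu^\perp|.$$
So we must show that $P_t(A)\le C\,m(A)$. We may assume $P_t(A)>0$.

Apply Lemma 1 to $Q=P|_{\{\gamma_t\in A\}}$, and let $q$ be the density of the absolutely continuous part of $Q'_t$. For $0<\varepsilon<1$, the plan $P+\varepsilon(Q'-Q)$ lies in $\Pi(P;s,r)$. Its density at time $t$ is at least $(1-\varepsilon)C$ a.e. on $A$, and equals $\rho+\varepsilon q$ off $A$. Since $V(\rho)=V(C)$ a.e. on $A$, inequality (3) gives
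$$\int_{X\setminus A}\frac{V(\rho+\varepsilon q)-V(\rho)}{\varepsilon}\,dm\ \le\ m(A)\,\frac{V(C)-V((1-\varepsilon)C)}{\varepsilon}.$$
As $\varepsilon\downarrow0$, the right side tends to $0$, because $V'(C)=0$. The integrand on the left is nonnegative and, by concavity, does not decrease as $\varepsilon\downarrow0$. It is positive wherever $q>0$, because $\rho<C$ off $A$. Hence $q=0$ a.e. off $A$.

Since $Q\le P$ and $s,r\in T$, we have $S(Q_s)\ge y(s)|Q|$ and $S(Q_r)\ge y(r)|Q|$. Lemma 1(c) with $\kappa=\kappa_0$, followed by (C), gives
$$y(t)|Q|=J^{s,t,r}_{\kappa_0}\big(y(s)|Q|,\,y(r)|Q|\big)\le S(Q'_t)\le m(A)^{1/N}|Q|^{p}.$$
Thus $P_t(A)=|Q|\le y(t)^{-N}m(A)=C\,m(A)$. This proves assertion 1.

### Step 3. The entropy inequality

By Step 2, equality holds in (2) for $\nu=P_t$. So (2) and (3) imply
$$S(P'_t)\le S(P_t)\qquad\text{for }t=t(s,r)\text{ and all }P'\in\Pi(P;s,r).\tag{4}$$

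Let $B=(\kappa,\kappa+\delta]$ be an interval for which $Q=P|_{\{k\in B\}}$ is nonzero. By (A), $\kappa<\pi^2$. The function $f(\tau)=S(Q_\tau)$ is positive and finite, and it is upper semicontinuous by (B). We claim that
$$f(\tau)\ge J_\kappa^{a,\tau,b}\big(f(a),f(b)\big)\qquad\text{for all }0\le a<\tau<b\le1.\tag{5}$$

First suppose $b-a<1$. Let $z$ solve $z''+\kappa z=0$ with $z(a)=f(a)$ and $z(b)=f(b)$. The set $T'=\{\tau\in[a,b]:f(\tau)\ge z(\tau)\}$ is closed and contains $a$ and $b$. Given $s<r$ in $T'$, put $t=t(s,r)$ and take $Q'$ and $P'$ from Lemma 1.

By Lemma 1(b), $Q'=P'|_{\{k\in B\}}$. Also $P'-Q'=P-Q$. So Lemma 2, applied to both $P$ and $P'$, turns (4) into $S(Q'_t)\le S(Q_t)$. By Lemma 1(c),
$$f(t)\ge S(Q'_t)\ge J_\kappa^{s,t,r}\big(f(s),f(r)\big)\ge J_\kappa^{s,t,r}\big(z(s),z(r)\big)=z(t).$$
Thus $t\in T'$, and (D) proves (5) when $b-a<1$.

In particular, (5) for the triple $(0,a,\frac12)$ gives $\liminf_{a\downarrow0}f(a)\ge f(0)$. Letting $a\downarrow0$ in (5) for the triple $(a,\tau,1)$ proves the remaining case $(0,\tau,1)$.

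Finally, fix $s<t<r$ and $\delta>0$. Split $P$ into its finitely many nonzero pieces $Q^j=P|_{\{j\delta<k\le(j+1)\delta\}}$, $j\in\mathbb Z$. Since $Q^j_\tau\le\rho_\tau m$, we have $S(Q^j_\tau)\ge\int\rho_\tau(\gamma_\tau)^{-1/N}\,dQ^j$ for every $\tau$. Lemma 2, inequality (5) and the monotonicity of $J$ give
$$\begin{aligned}S(P_t)=\sum_jS(Q^j_t)&\ge\sum_jJ^{s,t,r}_{j\delta}\big(S(Q^j_s),S(Q^j_r)\big)\\&\ge\int J^{s,t,r}_{k(\gamma)-\delta}\big(\rho_s(\gamma_s)^{-1/N},\rho_r(\gamma_r)^{-1/N}\big)\,dP(\gamma).\end{aligned}$$
Monotone convergence as $\delta\downarrow0$ yields (1). This proves assertion 2. ∎

## Appendix. Proof of the standard fact (A)

Let $Y=\operatorname{spt}m$, $x\in Y$ and $0<\varepsilon<L$. We first show that
$$m(B(x,2\varepsilon))\ge c\,m(B(x,L)),\qquad c=c(K,N,L,\varepsilon)>0.\tag{6}$$
We may assume that the left side is finite. Take $E\subset B(x,L)$ with $0<m(E)<\infty$. Apply CD\*(K,N) to the normalized restrictions of $m$ to $B(x,\varepsilon)$ and to $E$, at time $t=\varepsilon/(2L)$. The geodesics have length less than $2L$, so the measure at time $t$ is concentrated on $B(x,2\varepsilon)$. Hence (1) and (C) give $m(B(x,2\varepsilon))\ge c\,m(E)$. Since $m$ is σ-finite, (6) follows.

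By (6) and local finiteness, bounded sets have finite measure. Also by (6), balls of a fixed radius centred in a bounded subset of $Y$ have measures bounded away from zero. Such a subset is therefore totally bounded, so $Y$ is proper.

Suppose $Kd(x,x')^2>N\pi^2$ for some $x,x'\in Y$. For the normalized restrictions of $m$ to small balls about $x$ and $x'$, the right side of (1) would be infinite and the left side finite. Hence $k\le\pi^2$ on $\operatorname{Geo}(Y)$.

Finally, let $P$ be a plan given by CD\*(K,N), write $P_t=\rho_tm+\nu^\perp$, and let $N'\to\infty$ in its defining inequality. The left side tends to $\int\rho_t\,dm$ by dominated convergence. The integrand on the right tends to $1$, so Fatou's lemma gives $\int\rho_t\,dm\ge1$. Thus $P_t\ll m$ for every $t$, and $P$ is concentrated on $\operatorname{Geo}(Y)$. So $(Y,d,m)$ satisfies CD\*(K,N), and we may replace $X$ by $Y$. ∎

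## References

[1] L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, *Riemannian Ricci curvature lower bounds in metric measure spaces with σ-finite measure*, Trans. Amer. Math. Soc. 367 (2015); arXiv:1207.4924.

[2] L. Ambrosio, F. Nobili, F. Renzi, F. Vitillaro, *Stability of local Riemannian Ricci curvature lower bounds*, arXiv:2607.27008.

[3] K. Bacher, K.-T. Sturm, *Localization and tensorization properties of the curvature-dimension condition for metric measure spaces*, J. Funct. Anal. 259 (2010), 28–56.

[4] T. Beran, M. Braun, M. Calisti, N. Gigli, R. J. McCann, A. Ohanyan, F. Rott, C. Sämann, *A nonlinear d'Alembert comparison theorem and causal differential calculus on metric measure spacetimes*, arXiv:2408.15968.

[5] M. Braun, *Good geodesics satisfying the timelike curvature-dimension condition*, arXiv:2205.06950.

[6] F. Cavalletti, A. Mondino, *Optimal maps in essentially non-branching spaces*, Commun. Contemp. Math. 19 (2017); arXiv:1609.00782.

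[7] C. Goffman, J. Serrin, *Sublinear functions of measures and variational integrals*, Duke Math. J. 31 (1964), 159–178.

[8] G. H. Hardy, J. E. Littlewood, G. Pólya, *Inequalities*, 2nd ed., Cambridge University Press, 1952.

[9] N. V. Krylov, *On the selection of a Markov process from a system of processes and the construction of quasi-diffusion processes*, Math. USSR-Izv. 7 (1973).

[10] T. Rajala, *Interpolated measures with bounded density in metric spaces satisfying the curvature-dimension conditions of Sturm*, J. Funct. Anal. 263 (2012), 896–924; arXiv:1111.5526.

[11] T. Rajala, *Improved geodesics for the reduced curvature-dimension condition in branching metric spaces*, Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1202.6514. Numbering follows the arXiv version.

[12] C. Villani, *Optimal Transport: Old and New*, Grundlehren Math. Wiss. 338, Springer, 2009.
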